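\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{dfnz}[teo]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\HH{\mathbb H}
\def\om{\omega}
\def\ep{\varepsilon}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}

\title[Steady gradient Einstein solitons]{Steady gradient Einstein solitons: classification in dimension three and uniqueness in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete three--dimensional solutions of $\Ric+\nabla^2f=\rho R\,g$ for every $\rho\neq0$, with no curvature assumption. We then extend to all dimensions the uniqueness theorem of Catino and Mazzieri for positively curved solutions with $\rho\geq1/2$. In particular, for each $n\geq 3$ the equation
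$$
\Ric-\tfrac12R\,g+\nabla^2f=0
$$
has exactly one complete $n$--dimensional solution with positive sectional curvature, up to scaling. In dimension four, nontrivial positively curved solutions are rotationally symmetric for every $\rho>0$, and this fails for every $\rho<0$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The Ricci--Bourguignon flows $\partial_tg=-2(\Ric-\rho R\,g)$ include the Ricci flow ($\rho=0$) and the gradient flow of the Einstein--Hilbert action ($\rho=1/2$). Their self--similar solutions were studied by Catino and Mazzieri in~\cite{CM}. This paper is about the steady ones.

\begin{dfnz}
Let $\rho\neq0$. A {\em gradient steady $\rho$--Einstein soliton}, or simply a {\em soliton}, is a connected Riemannian manifold $(M^n,g)$, $n\geq3$, with a smooth function $f$ such that
\begin{equation}\label{sol}
\Ric+\nabla^2f=\rho R\,g\,.
\end{equation}
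It is {\em trivial} if $\nabla f$ is parallel. Two solitons are {\em equivalent} if a homothety identifies their potentials up to an additive constant.
\end{dfnz}

For $\rho<\frac1{2(n-1)}$ and for $\rho\geq\frac1{n-1}$ there is, up to equivalence, a unique complete rotationally symmetric soliton on $\RR^n$ with positive sectional curvature~\cite[Theorem 4.3]{CM}. We denote it by $\mathcal B^n_\rho$. The main theorem of~\cite{CM} says that, if $\rho<0$ or $\rho\geq1/2$, then $\mathcal B^3_\rho$ is the only complete three--dimensional soliton with positive sectional curvature. For $n\geq4$ the same conclusion is obtained there under the further hypothesis of local conformal flatness.

Andrade, Borges and Reis~\cite{ABR} removed the restriction on $\rho$ for locally conformally flat solitons with nonnegative sectional curvature. For $n=3,4$ they also replaced conformal flatness with a sign condition on the Bach tensor. Without a curvature sign other solutions appear: for $n=3$ and $\rho=1/3$, Agila and Gomes~\cite{AG} found a complete warped product with flat fibers. K\"uhnel and Rademacher~\cite{KR} classified the warped products with Ricci flat fibers for $\rho=1/n$, leaving open the case of spherical fibers.

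Our first result is the full classification in dimension three. Let $(N_\kappa,g_\kappa)$ be the simply connected surface of constant curvature $\kappa\in\{1,0,-1\}$.

\begin{teo}\label{teoA}
Let $(M^3,g,f)$ be a complete, simply connected, nontrivial soliton. Then $f=f(r)$, and either $g=dr^2+\om(r)^2g_\kappa$, on $\RR^3$ in polar coordinates or on $\RR\times N_\kappa$, or $g=dr^2+\alpha(r)^2d\theta^2+\beta(r)^2dz^2$ on $\RR^2\times\RR$ in cylindrical coordinates. The equivalence classes are counted by the following table, where each $\mathcal F$ stands for a one--parameter family.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c}
&\rho<\frac14&\rho=\frac14&\frac14<\rho<\frac13&\rho=\frac13&\rho>\frac13\\ \hline
\RR^3&1&0&1&0&1\\
\RR^2\times\RR\ \text{(cylindrical)}&1&0&1&0&0\\
\RR\times\SS^2&0&0&0&\mathcal F+1&\mathcal F+1\\
\RR\times\RR^2\ \text{(flat fibers)}&0&0&1&1&0\\
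\RR\times\HH^2&0&0&\mathcal F&\mathcal F&1\text{ if }\rho=\frac12,\text{ else }0
\end{array}
$$
\end{teo}

Each entry is identified below with a specific orbit of a planar quadratic system. For $0\neq\rho<1/4$ there are just two solitons, the counterparts of the Bryant soliton and of the product of Hamilton's cigar with a line. The situation is different for $\rho=0$: the Bryant soliton is the only nonflat noncollapsed example, by Brendle~\cite{Br}, but there are also the positively curved flying wings of Lai~\cite{Lai}.

In dimension three the symmetry comes from the fact that the level sets of $f$ are surfaces of constant curvature. In higher dimensions only their scalar curvature is known to be constant. Nevertheless, local conformal flatness can be dispensed with.

\begin{teo}\label{teoB}
Let $(M^n,g,f)$, $n\geq3$, be a complete nontrivial soliton with positive sectional curvature. Then $\rho<\frac1{2(n-1)}$ or $\rho\geq\frac1{n-1}$. Moreover, the soliton is equivalent to $\mathcal B^n_\rho$ in each of the following cases:
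\begin{itemize}
\item[(i)] $\rho\geq1/2$;
\item[(ii)] $n=3$;
\item[(iii)] $n=4$ and $\rho>0$;
\item[(iv)] $0<\rho<\frac1{2(n-1)}$ and the curvature operator is nonnegative.
\end{itemize}
\end{teo}

\begin{cor}
In every dimension $n\geq3$ there is, up to homothety, exactly one complete gradient steady Einstein soliton $(\rho=1/2)$ with positive sectional curvature.
\end{cor}

Thus the half $\rho\geq1/2$ of the theorem of Catino and Mazzieri holds in every dimension. The other half already fails in dimension four.

\begin{teo}\label{teoC}
For every $\rho<0$ there are complete $U(2)$--invariant solitons on $\RR^4$ which have positive sectional curvature and are not rotationally symmetric.
\end{teo}

These examples are analogous to Cao's K\"ahler--Ricci soliton~\cite{Cao}. Theorems~\ref{teoB} and~\ref{teoC} settle the uniqueness question for all $\rho\neq0$ when $n\leq4$. For $n\geq5$ some cases remain open.

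The paper is organized as follows. In Section~\ref{s2} we derive the equations of the level sets and reduce the three--dimensional problem to two systems of ODEs. They are studied in Sections~\ref{s3} and~\ref{s4}, which prove Theorem~\ref{teoA}. Theorems~\ref{teoB} and~\ref{teoC} are proved in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} lists what is left open.

\section{Rectifiability and the geometry of the level sets}\label{s2}

Set $m=n-1$ and $\mu=\rho R$. By~\cite[Sections 2 and 3]{CM}, every soliton satisfies
\begin{gather}
\Delta f=(n\rho-1)R\,,\qquad(1-2m\rho)\nabla R=2\,\Ric(\nabla f)\,,\label{id1}\\
(1-2m\rho)\Delta R=\langle\nabla R,\nabla f\rangle+2\rho R^2-2|\Ric|^2\,,\label{id2}
\end{gather}
and is {\em rectifiable}: near a regular point of $f$, both $|\nabla f|$ and $R$ are functions of $f$. Complete solitons with $\rho=1/(2m)$ are trivial, and so are compact solitons~\cite[Theorems 1.5 and 3.1]{CM}. In this section the soliton is complete and nontrivial, so $\rho\neq1/(2m)$.

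The metric and the potential are real analytic. For $\rho\neq1/n$ this is proved in~\cite{CMM}, and the following variant also covers $\rho=1/n$. In harmonic coordinates consider~\eqref{sol}, the partial derivatives of the first equation in~\eqref{id1}, and~\eqref{id2} with $\Ric$ replaced by $\mu g-\nabla^2f$. They form a system $g^{ab}\partial_a\partial_bU=G(U,\partial U)$ for $U=(g_{ij},\partial_if,R)$, with $G$ analytic. Smooth solutions of such a system are analytic~\cite[Theorem 6.7.6]{Mo}.

Let $\Sigma$ be a component of the regular part of a level set of $f$. Since $|\nabla f|$ is constant on $\Sigma$, this hypersurface is closed in $M$. Let $\Psi:\RR\times\Sigma\to M$ be its normal exponential map and $v$ its signed Jacobian. Near $\{0\}\times\Sigma$, rectifiability shows that $f\circ\Psi$ and $R\circ\Psi$ depend only on the first variable $r$, that $\nabla f=f'\partial_r\Psi$, and that $\partial_r\log v=(\Delta f-f'')/f'$. Hence $v$ too depends only on $r$. By analyticity, $f$, $R$ and $v$ depend only on $r$, and $\nabla f=f'\partial_r\Psi$, on all of $\RR\times\Sigma$.

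Let $I$ be the component of $\{v\neq0\}$ containing $0$. A shortest geodesic from $\Sigma$ has no interior focal points, so $M=\Psi(\overline I\times\Sigma)$. On $I\times\Sigma$ we have $\Psi^*g=dr^2+g_r$. From now on we translate and reflect $r$ freely.

Let $h$ be the shape operator of $\Sigma_r=(\Sigma,g_r)$, with eigenvalues $k_i$, and let $\mathcal R$ be the Jacobi operator in the direction $\partial_r$. We write
$$
H=\operatorname{tr}h=mk\,,\quad u=h-k\,\mathrm{Id}\,,\quad\sigma=|u|\,,\quad\xi=H-f'\,,\quad a=\operatorname{tr}\mathcal R=\Ric(\partial_r,\partial_r)\,.
$$
On tensors a prime denotes $\nabla_{\partial_r}$. Equation~\eqref{sol} and the Riccati and Gauss equations give
\begin{gather}
(vf')'=(n\rho-1)vR\,,\quad\Ric|_{T\Sigma}=\mu-f'h\,,\quad a=\mu-f''=(1-m\rho)R+Hf',\label{lev1}\\
h'=-h^2-\mathcal R\,,\qquad R^\Sigma=R-2a+H^2-|h|^2,\label{lev2}\\
h'+\xi h=\Ric^\Sigma-\mu\,,\qquad\xi'=-|h|^2-\mu\,,\label{lev3}\\
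(1-2m\rho)R=2\xi H-H^2-|h|^2-R^\Sigma.\label{lev4}
\end{gather}
As observed in~\cite{CM}, it follows that $H$, $a$, $\sigma$ and $R^\Sigma$ depend only on $r$. Since $\partial_r$ is an eigenvector of $\Ric$, the Codazzi equation gives $\operatorname{div}h=\operatorname{div}u=0$ on $\Sigma_r$.

\begin{prop}\label{red}
Let $n=3$ and let $M$ be simply connected. Then one of the following holds.
\begin{itemize}
\item[(a)] $g=dr^2+\om(r)^2g_\kappa$ on $\RR\times N_\kappa$, or on $\RR^3$ with $\kappa=1$.
\item[(b)] $\Sigma$ is covered by $\RR^2$, and $\Psi^*g=dr^2+\alpha(r)^2d\theta^2+\beta(r)^2dz^2$ with $\alpha'/\alpha\neq\beta'/\beta$ on $I$. At each finite endpoint of $I$ the metric closes smoothly around an axis. If $I$ is a half--line, then $M=\RR^2\times\RR$.
\end{itemize}
\end{prop}

\begin{proof}
The tensor $u$ is trace free and divergence free, so it is the real part of a holomorphic quadratic differential (the Hopf differential). Its length is constant. Hence either $u=0$, or $\Sigma_r$ is flat and $u$ is parallel on it. The trace free part of~\eqref{lev3} is $u'=-\xi u$. Thus $u$ vanishes everywhere or nowhere, and its eigenspaces are parallel along the normal geodesics. After passing to the universal cover of $\Sigma$, this gives the two forms of the metric. If $I=\RR$, then $\Psi$ is a local isometry from a complete manifold, hence an isometry.

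Suppose that $0$ is the left endpoint of $I$. The warping functions describe Jacobi fields, so they extend smoothly to $r=0$ and their zeros are simple. In case (a), boundedness of the curvature $(\kappa-\om'^2)/\om^2$ gives $\kappa=\om'(0)=1$, and $\Psi$ is the exponential map of a point. Here $I$ is unbounded, because $M$ is not compact. In case (b), boundedness of the curvature $-\alpha'\beta'/(\alpha\beta)$ shows that only one factor vanishes, say $\alpha$. Then $\Psi(0,\theta,z)$ is a regular curve independent of $\theta$, and $\partial_r\Psi(0,\theta,z)$ turns in its normal circle with angular speed $\alpha'(0)$. Taking $\theta$ modulo $2\pi/\alpha'(0)$, we see that $\Psi$ is the normal exponential map of this curve. If $I$ is a half--line, in both cases $\Psi$ induces a local isometry from a complete manifold, hence an isometry.
\end{proof}

To construct smooth solutions we use a classical theorem of Lyapunov and Poincar\'e. Suppose that $\lambda>0$ is an eigenvalue at a zero of an analytic vector field and that $2\lambda,3\lambda,\dots$ are not. Then each vector $A$ in the $\lambda$--eigenspace determines a solution which, for $t\to-\infty$, is a convergent power series in $Ae^{\lambda t}$ with linear term $Ae^{\lambda t}$.

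\section{Warped product solitons in dimension three}\label{s3}

In this section and in the next one $n=3$, $\rho\neq1/4$, and
$$
p=\frac{1-2\rho}{1-4\rho}\,.
$$
The ranges $\rho<\frac14$, $\frac14<\rho<\frac13$, $\rho=\frac13$, $\rho>\frac13$ correspond to $p>\frac12$, $p<-1$, $p=-1$, $-1<p<\frac12$, respectively. The value $\rho=\frac12$ corresponds to $p=0$.

Let $g=dr^2+\om^2g_\kappa$. We use a linear modification of the variables of~\cite[Section 4]{CM}:
$$
x=\om',\qquad\eta=-\frac{\om f'}{1-4\rho}\,,\qquad Z=\eta+(2p+1)x\,,\qquad dt=\frac{dr}\om\,.
$$
By~\eqref{lev3} and~\eqref{lev4}, the soliton equation is equivalent to $\dot\om=x\om$ and
\begin{equation}\label{sys}
\dot x=p\kappa+(p+1)x^2-xZ\,,\qquad\dot Z=\kappa-x^2.
\end{equation}
In terms of $x$ and $\eta$ this reads
\begin{equation}\label{sys2}
\dot x=p(\kappa-x^2)-x\eta\,,\qquad\dot\eta=(1-2p)(p+1)(\kappa-x^2)+(2p+1)x\eta\,.
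\end{equation}
In particular $\om\eta$ is constant when $p=-1$. Reflecting $r$ gives the {\em reversal} $(x,Z,t)\mapsto(-x,-Z,-t)$. For $\kappa=\pm1$, equivalence classes correspond to orbits modulo reversal.

We call a forward half--orbit {\em admissible} if along it $r\to+\infty$ or the soliton closes smoothly at a point. Backward half--orbits are treated by reversal. We have to find the orbits both of whose halves are admissible.

For $\kappa=-1$ there are no equilibria. For $\kappa=1$ they are $P_\pm=\{x=\pm1,\ \eta=0\}$, and represent flat space. The point $P_+$ is a saddle with eigenvalues $2$ and $-1$, and with eigendirections
\begin{equation}\label{dirs}
\eta=-2(p+1)(x-1)\quad\text{(unstable)},\qquad\eta=(1-2p)(x-1)\quad\text{(stable)}.
\end{equation}
Still for $\kappa=1$, orbits enter the strip $\{|x|<1\}$ where $\eta>0$ and leave it where $\eta<0$. The function $Z$ increases inside the strip and decreases outside. Therefore {\em an orbit which leaves the strip never returns}.

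\begin{lemma}\label{ends}
Let $\kappa=\pm1$. Every nonconstant forward half--orbit has one of the following types.
\begin{itemize}
\item[$(E)$] It converges to $P_+$ (and $r\to\infty$) or to $P_-$ (and the soliton closes smoothly).
\item[$(C)$] $t\to\infty$, $Z/t\to\kappa$ and $tx\to p$. This is admissible if and only if $p\geq-1$.
\item[$(F_+)$] $x\to+\infty$. This is admissible if and only if $p\leq-1$.
\item[$(F_-)$] $x\to-\infty$. This is never admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Z$ is eventually monotone, a bounded half--orbit converges to an equilibrium. Consider an unbounded one. If $\kappa=1$ and it stays in the strip, then $Z\to+\infty$, and $\dot x=O(1)-xZ$ gives $x\to0$. Otherwise $x^2>\kappa$ eventually, and $s=-Z$ is an increasing parameter with
\begin{equation}\label{graph}
\frac{dx}{ds}=\frac{sx+(p+1)x^2+p\kappa}{x^2-\kappa}\,.
\end{equation}
This keeps $x$ bounded while $s$ is bounded, so $s\to\infty$. Then $d|x|/ds\to+\infty$ uniformly on every set $\ep\leq|x|\leq1/\ep$. Hence $x$ tends to $0$ or to $\pm\infty$.

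If $x\to0$, then $t\to\infty$, $Z/t\to\kappa$ and $\dot x=p\kappa+o(1)-(\kappa+o(1))tx$. Variation of constants, from infinity if $\kappa=-1$, gives $tx\to p$. So $\om=t^{p+o(1)}$, and $r=\int\om\,dt$ diverges for $p>-1$ and converges for $p<-1$. For $p=-1$ we have $\om=\mathrm{const}/\eta\sim\mathrm{const}/t$, and $r$ diverges.

If $x\to+\infty$, then $w=x/s$ satisfies $s\,dw/ds=(1+o(1))/w+p+1-w+o(1)$. Thus $w$ tends to the positive root $c$ of
\begin{equation}\label{root}
c^2-(p+1)c-1=0\,.
\end{equation}
It follows that $\om=s^{1/c+o(1)}$ and $dr/ds=s^{1/c-2+o(1)}$. Since $c-1$ has the sign of $p+1$, $r$ diverges for $p<-1$ and converges for $p>-1$. For $p=-1$, the function $(\om'/\om)'=-\kappa\om^{-2}-\mathrm{const}\cdot\om'\om^{-3}$ is integrable. So $\om'/\om$ is bounded, and $\om'\to\infty$ forces $r\to\infty$. If $x\to-\infty$, then $r$ is bounded because $\om>0$.

Finally, smooth closing requires convergence to $P_-$. Conversely, on an unstable branch of $P_+$ the functions $x$ and $\eta$ are analytic in $e^{2t}$. Thus $\om$ and $r$ are $e^t$ times analytic functions of $e^{2t}$. Therefore $\om$ is odd in $r$ with $\om'(0)=1$, $f$ is even, and the soliton is smooth at $r=0$.
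\end{proof}

\subsection*{Spherical fibers}
Let $U_{in}$ and $U_{out}$ be the unstable branches of $P_+$ which start with $x<1$ and $x>1$. They are the only candidates on $\RR^3$. The sectional curvatures of the coordinate planes are $-\dot x/\om^2$ and $(1-x^2)/\om^2$, and $\ddot x=x(x^2-1)$ wherever $\dot x=0$. Hence $U_{out}$ has $\dot x>0$, negative curvature and type $(F_+)$. On $U_{in}$ we have $\dot x<0$ as long as $x>0$. If $p\geq0$, then $x$ cannot reach $0$ on $U_{in}$, which therefore has type $(C)$.

If $p>-1$, a nonconstant admissible orbit lies in the strip. Indeed, otherwise it has, up to reversal, a forward half outside the strip, which must converge to $P_+$ or $P_-$. As $Z$ decreases to its value at that point, the orbit cannot have come from the strip. By monotonicity of $Z$, its backward half then has type $(F_\pm)$, which is not admissible.

{\bf Case 1: $p>1/2$.} By~\eqref{sys2}, the segment $L=\{\eta=0,\ |x|<1\}$ is crossed only with $\dot\eta<0$. By Lemma~\ref{ends} and~\eqref{dirs}, an admissible orbit other than $U_{in}$ and its reverse would end with $\eta>0$ and begin with $\eta<0$. So $U_{in}$ is the only solution.

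{\bf Case 2: $-1<p<1/2$.} Now $\dot\eta>0$ on $L$, so $T=\{|x|<1,\ \eta>0\}$ is forward invariant. By~\eqref{dirs} no orbit in $T$ converges to $P_\pm$, so all of them have type $(C)$. Hence the orbits through $L$ are admissible. Modulo reversal they form a family on $\RR\times\SS^2$, parametrized by the value $x\in[0,1)$ at the crossing. Any other admissible orbit lies, up to reversal, in $T$. There $Z$ is bounded below, so the orbit comes out of $P_+$ or $P_-$. This gives $U_{in}$ and exactly one further solution on $\RR\times\SS^2$.

{\bf Case 3: $p<-1$.} The line $x=0$ is crossed only with $\dot x<0$. An admissible orbit other than $U_{in}$, $U_{out}$ and their reverses would begin with $x<0$ and end with $x>0$, which is impossible. The branch $U_{in}$ could be admissible only by converging to $P_-$, but then it would give a compact nontrivial soliton. So $U_{out}$ is the only solution.

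{\bf Case 4: $p=-1$.} The line $\eta=0$ is invariant. It contains $U_{in}$ and $U_{out}$ and gives trivial solitons. Up to reversal, we may thus assume $\eta<0$. An admissible forward half then converges to $P_+$ or has type $(F_+)$. As in Case 3, it follows that $x>0$ on the whole orbit, so the backward half must have type $(C)$. Hence the orbit either is the stable branch of $P_+$ in the strip, or leaves the strip at a point with $x=1$, $\eta=\eta_0<0$. Conversely, these orbits have admissible forward halves. Backwards they remain in $0<x<1$, so they have type $(C)$. We obtain a family parametrized by $\eta_0$ and one further solution, all on $\RR\times\SS^2$.

\subsection*{Hyperbolic fibers}
For $\kappa=-1$, equation~\eqref{graph} shows that each orbit is a graph $x(s)$, $s\in\RR$. It is determined by $x_0=x(0)$, and reversal changes $x_0$ into $-x_0$. If $\pm x(s)>1$ for one sufficiently large $s$, the type is $(F_\pm)$. So the values of $x_0$ of types $(F_+)$ and $(F_-)$ form two nonempty open half--lines. For small $x$ and large $s$ the right hand side of~\eqref{graph} increases with $x$, so at most one solution tends to $0$. Hence exactly one value $x_*$ has type $(C)$. On this orbit $tx\to p$, while $\dot x=-p$ on the line $x=0$. Therefore $x_*$ has the sign of $p$, and it vanishes if $p=0$.

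If $p>-1$, admissibility means $x_0=x_*=-x_0$. This happens only for $p=0$, and gives the product $\RR\times\HH^2$ with a quadratic potential. If $p<-1$, we obtain the family $0\leq x_0<|x_*|$. If $p=-1$, we obtain the family $0<x_0\leq|x_*|$, since $x_0=0$ is the trivial orbit $\eta=0$.

\subsection*{Flat fibers}
For $\kappa=0$, the solutions with $x\equiv0$ are trivial. Otherwise we may assume $x>0$. Set $\zeta=Z/x$ and $\tau=\log\om$. With $c$ as in~\eqref{root},
$$
\frac{d\zeta}{d\tau}=(\zeta-c)\Big(\zeta+\frac1c\Big)\,,\qquad\frac{d\log x}{d\tau}=c-\frac1c-\zeta\,.
$$
If $\zeta>-1/c$, then $\zeta\to c$ and $x\to\infty$ as $\tau\to-\infty$, so the metric is incomplete. If $\zeta\equiv-1/c$, then $\om'=\mathrm{const}\cdot\om^c$. This is complete only for $c=1$, in which case $\eta=0$.

The orbits with $\zeta<-1/c$ differ only by a rescaling of the flat fiber, so they give one equivalence class. Backwards, $|Z|$ and $x\leq c|Z|$ are bounded, so $t\to-\infty$. Also $\tau$ is bounded below, since $\zeta$ blows up at a finite value of $\tau$. Hence $r\to-\infty$. Forwards, $\zeta\to-1/c$ and $x\to\infty$, and the computation for type $(F_+)$ applies unchanged. So this solution is complete exactly when $p\leq-1$.

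This proves all the rows of the table in Theorem~\ref{teoA} except the second.

\section{Doubly warped product solitons in dimension three}\label{s4}

Consider case (b) of Proposition~\ref{red}. We may assume that $\delta=\frac12(\alpha'/\alpha-\beta'/\beta)$ is positive. With $\tilde R=(1-4\rho)R$, the soliton equation becomes
\begin{equation}\label{dw}
k'=-\xi k-\mu\,,\quad\delta'=-\xi\delta\,,\quad\xi'=-2k^2-2\delta^2-\mu\,,\quad\tfrac12\tilde R=2\xi k-3k^2-\delta^2,
\end{equation}
where $\mu=(p-1)\tilde R/2$. Set $X=k/\delta$, $\Phi=-f'/\delta$ and $dt=\delta\,dr$. Then $\dot\delta=-(2X+\Phi)\delta$ and
\begin{equation}\label{dw2}
\dot X=(1-p)S\,,\qquad\dot\Phi=\Phi^2+(p+1)S\,,\qquad S=X^2+2X\Phi-1=\frac{\tilde R}{2\delta^2}\,.
\end{equation}
Reflecting $r$ and exchanging $\alpha$ and $\beta$ gives the reversal $(X,\Phi,t)\mapsto(-X,-\Phi,-t)$. The equilibria $(\pm1,0)$ represent flat space. The eigenvalues at $(1,0)$ are $4$ and $0$.

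If there is a smooth axis at the left endpoint $r=0$, then $(X,\Phi)=(1,0)+O(r^2)$ and $r$ is comparable to $e^{2t}$. So the orbit is one of the two branches $\Gamma_\pm$ of the strong unstable manifold. They leave $(1,0)$ in the directions $\pm(1-p,p+1)$, with $\pm S>0$. Conversely, on $\Gamma_\pm$ the functions $X,\Phi,\beta,f$ are analytic in $e^{4t}$, and $\alpha$ and $r$ are $e^{2t}$ times such functions. Thus $\alpha$ is odd in $r$, while $\beta$ and $f$ are even. The soliton is therefore smooth at the axis for a suitable period of $\theta$, and $\pm\tilde R(0)>0$.

On a nonconstant orbit, $S=0$ implies $\dot S=2X\Phi^2\neq0$. So $D_+=\{S>0,\ X>0\}$ is forward invariant and $D_-=\{S>0,\ X<0\}$ is backward invariant. An orbit which misses $D_0=\{S<0\}$ lies in $D_+$ or in $D_-$. We will use three more facts.
\begin{itemize}
\item[(A)] If a solution exists on $[r_0,\infty)$ and $\mu\geq0$ there, then $\xi>0$ there. Otherwise we would eventually have $(\log\delta)'>0$ and $(\log\delta)''\geq2\delta^2$, and $\delta$ would blow up.
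\item[(B)] No solution stays in $D_-$ on $[r_0,\infty)$. Indeed, there $k<0$ and $2\xi k>3k^2+\delta^2$, so $\xi<-\sqrt3\,\delta$ and $\delta'>\sqrt3\,\delta^2$.
\item[(C)] If $\rho<1/3$, then $\tilde R''<0$ at every critical point of $\tilde R$ where $\tilde R\neq0$, including an axis. This follows from~\eqref{id2} and $|\Ric|^2\geq R^2/3$.
\end{itemize}

\begin{lemma}\label{D0}
The orbit of a complete nontrivial soliton does not meet $D_0$.
\end{lemma}

\begin{proof}
If $I$ were bounded, the orbit would run from $(1,0)$ to $(-1,0)$ and so would miss $D_\pm$. Then $R$ would have a strict sign, and the first equation in~\eqref{lev1} would give $\rho=1/3$ and $f'=0$. So we may take $I=\RR$ or $I=(0,\infty)$. Suppose that $\tilde R(r_0)<0$.

{\bf Case 1: $\rho<1/3$.} We may assume $\tilde R'(r_0)\leq0$, by reversal if $I=\RR$ and by (C) otherwise. By (C), $\tilde R\leq\tilde R(r_0)<0$ on $[r_0,\infty)$. If $\rho<0$ or $\rho>1/4$, then $\mu$ has a positive lower bound there. So $\xi\to-\infty$, against (A).

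If $0<\rho<1/4$, then $p>1$. The function $y=k-\xi$ satisfies
$$
y'=yk+k^2+2\delta^2=-\tfrac14\tilde R+\tfrac12k^2+\tfrac32\delta^2,
$$
so it is eventually positive. Since $X$ is monotone, eventually either $k\leq0$ or $k>0$. In the first case $\delta'\geq y\delta$, and so $(y\delta)'\geq\delta(y^2+\delta^2)\geq(y\delta)^{3/2}$. In the second case
$$
k'=(2p-1)yk+(p-2)k^2+(p-1)\delta^2\geq yk-k^2,
$$
and so $(yk)'\geq k(y^2+k^2)\geq(yk)^{3/2}$. Either way the solution blows up at a finite $r$.

{\bf Case 2: $\rho\geq1/3$.} In $D_0$ we now have $\mu>0$ and $\dot X<0$. We claim that the orbit may be assumed to contain a point of $D_0$ with $X\leq0$. If $I=\RR$, this follows by reversal. Otherwise the orbit is $\Gamma_-$. Then $p>-1$, since for $p=-1$ the branches $\Gamma_\pm$ lie in $\Phi=0$ and are trivial. So $\Gamma_-$ starts in the region $\{0<X<1,\ \Phi<0\}$, where $S<X^2-1$, and can leave it only through $X=0$. If it stayed there, (A) would give $\Phi>-2X$. It would then exist for all $t$ with $\dot X$ eventually below a negative constant, which is absurd. This proves the claim.

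After such a point the orbit remains in $D_0\cap\{X<0\}$, and $\xi>0$ by (A). Then $k<0$ and
$$
k'=(1-2p)\xi k-(1-p)(3k^2+\delta^2)\leq-\tfrac32k^2,
$$
so $k$ blows up at a finite $r$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{teoA}]
By Lemma~\ref{D0}, up to reversal the orbit lies in $D_+$. By the reverse of (B), $I$ has a finite left endpoint, so the orbit is $\Gamma_+$. It remains to decide when $\Gamma_+$ is complete and nontrivial. For $\rho=1/3$ it is trivial.

Let $\rho<1/3$. By (C), the positive function $\tilde R$ is decreasing, so $\xi'$ is bounded above. In $D_+$ we have $0<k<\xi$ and $0<\delta<\xi$. Hence the solution exists for all $r>0$. It is nontrivial because $\Delta f=(3\rho-1)R\neq0$.

Let $\rho>1/3$ and set $q=1-p\in(\frac12,2)$. Along $\Gamma_+$ both $X>1$ and $\Phi>0$ increase, and $q\,d\Phi/dX=\Phi^2/S+2-q\leq\Phi/2+2$. Thus $X\to\infty$. The ratio $w=\Phi/X$ satisfies
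$$
qX\frac{dw}{dX}=\frac{w^2}{1+2w}+2-q-qw+O(X^{-2})\,.
$$
Apart from the error term, the right hand side decreases strictly from $2-q>0$ to $-\infty$ as $w$ goes from $0$ to $\infty$. So $w$ converges to its zero $w_*>0$. From $d\log\delta/dX=-(2X+\Phi)/(qS)$ we get $\delta=X^{-\vartheta+o(1)}$, where
$$
\vartheta=\frac{2+w_*}{q(1+2w_*)}=\frac{w_*^2+3w_*+2}{w_*^2+4w_*+2}<1\,.
$$
Hence $dr/dX=1/(qS\delta)=X^{\vartheta-2+o(1)}$ is integrable, and the metric is incomplete.
\end{proof}

\section{Solitons with positive sectional curvature}\label{s5}

Throughout this section, $(M^n,g,f)$ is a complete nontrivial soliton with positive sectional curvature.

\begin{lemma}\label{pole}
We have $\rho\neq1/n$, and $r$ can be taken to be the distance from a pole $O$. For $r>0$, $f'$ has the sign of $n\rho-1$, and $0\leq h\leq1/r$.
\end{lemma}

\begin{proof}
The inequality $H'<-H^2/m$ has no solution on $\RR$. So we may assume that $0$ is the left endpoint of $I$. By~\eqref{lev1}, $vf'=(n\rho-1)\int_0^rvR$. It follows that $\rho\neq1/n$, that $I=(0,\infty)$, and that $f'$ has the stated sign and a simple zero at $0$. A negative eigenvalue of $h$ would blow up at a finite $r$ by~\eqref{lev2}, so $h\geq0$ on $I$.

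Since $M=\Psi(\overline I\times\Sigma)$, at every regular point the level set of $f$ has nonnegative shape operator in the direction $(n\rho-1)\nabla f$. For small $r<0$, $\Psi(r,\cdot)$ is an immersion into a level set and $\partial_r$ points in the opposite direction. So $h\leq0$ there. Fix a normal geodesic, and consider the $m$--dimensional space of Jacobi fields $J=\Psi_*w$, $w\in T\Sigma$, along it. They satisfy $J'=hJ$, so each $|J|^2$ has a local minimum at $r=0$.

Let $V$ be the space of the values $J(0)$. The form $\langle J_1',J_2\rangle$ is symmetric, so polarization gives $J'(0)\perp V$ for every $J$. By counting dimensions, the derivatives of the fields vanishing at $0$ fill the orthogonal complement of $V$ in $\partial_r^\perp$. If $V\neq0$, we could therefore find $J$ with $J(0)\neq0$ and $J'(0)=0$. Positive curvature would give $(|J|^2)''(0)<0$, a contradiction.

Hence $\Psi(0,\cdot)$ is a single point $O$. As $f$ is strictly monotone in $r$, the function $r$ is well defined on $M$, and it is smooth with unit gradient away from $O$. So it is the distance from $O$, and $O$ has no cut locus. The bound $h\leq1/r$ is Hessian comparison.
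\end{proof}

We normalize $v=\om^m$ so that $\om/r\to1$ at $O$. The function $\om$ is nondecreasing, and the spheres $\Sigma_r$ have positive sectional curvature. From $H'\leq-a$ we get
\begin{equation}\label{inta}
\int_1^\infty a\,dr<\infty\,.
\end{equation}
Since $\operatorname{div}h=0$ and $H$ is constant on $\Sigma_r$, the variation formulas~\cite[Theorem 1.174]{Be} reduce to
\begin{equation}\label{var}
(\Ric^\Sigma)'=-\Delta^\Sigma h-2\,\Rm^\Sigma(h)\,,\qquad(R^\Sigma)'=-2\langle\Ric^\Sigma,h\rangle\,,
\end{equation}
where $\Rm(h)_{ij}=R_{ikjl}h_{kl}$ and $\Rm(g)=\Ric$. In particular $(R^\Sigma)'\geq-2HR^\Sigma$, so $v^2R^\Sigma$ is nondecreasing. As $R^\Sigma\leq R+H^2$ and $H\to0$, we conclude that
\begin{equation}\label{bddv}
\text{if $v$ is bounded, then }\liminf_{r\to\infty}R>0\,.
\end{equation}

\begin{lemma}\label{rad}
If $\rho>1/n$, then $na\leq R$.
\end{lemma}

\begin{proof}
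By~\eqref{lev1}, the function $z=(R-na)/m$ equals $f''-kf'=(n\rho-1)R-nkf'$. We differentiate the last expression, using $k'=-k^2-(\sigma^2+a)/m$ and~\eqref{id1}:
$$
z'+nkz=\frac{f'}m\Big(n\sigma^2+\frac{m-1}{2m\rho-1}\,a\Big)\geq0\,.
$$
So $\om^nz$ is nondecreasing, and it vanishes at $r=0$.
\end{proof}

\begin{lemma}\label{gap}
We have $\rho\notin[\frac1{2m},\frac1m)$.
\end{lemma}

\begin{proof}
The values $\frac1{2m}$ and $\frac1n$ have already been excluded. If $\frac1{2m}<\rho<\frac1n$, then $f'<0$, and $R$ increases by~\eqref{id1}. But then $f''=\rho R-a$ and~\eqref{inta} give $f'\to+\infty$.

If $\frac1n<\rho<\frac1m$, then $f'>0$, and $f''\geq0$ by Lemma~\ref{rad}. By~\eqref{lev1}, $H'\leq-a\leq-f'(1)H$ for $r\geq1$, so $v$ is bounded. Now~\eqref{inta} and~\eqref{bddv} contradict the inequality $a\geq(1-m\rho)R$.
\end{proof}

The next proposition is the main step. Since $\sigma$ depends only on $r$, a maximum principle in $r$ can be combined with an integration by parts on $\Sigma_r$.

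\begin{prop}\label{large}
Let $n\geq4$ and $\rho\geq1/2$, or $n=4$ and $\rho\geq1/3$. Then $u\equiv0$.
\end{prop}

\begin{proof}
{\bf Step 1: a differential inequality.} Work in an orthonormal basis of eigenvectors of $h$, and let $u_i=k_i-k$. Let $K_{ij}$ and $K^\Sigma_{ij}=K_{ij}+k_ik_j$ be the sectional curvatures of $M$ and of $\Sigma_r$. Sums over $i\neq j$ run over ordered pairs, and $\nabla$ denotes the connection of $\Sigma_r$.

By~\eqref{lev3}, the trace free part of $\Ric^\Sigma$ is $u'+\xi u$. We pair~\eqref{var} with $u$. As $|u|$ is constant on $\Sigma_r$, we have $-\langle\Delta^\Sigma u,u\rangle=|\nabla u|^2$, and therefore
$$
\langle u'',u\rangle+(\xi+2k)\langle u',u\rangle+(\xi'+2k\xi)\sigma^2=|\nabla u|^2-2\sum_{i\neq j}K_{ij}^\Sigma u_iu_j\,.
$$
For the gradient term we use Koiso's Bochner argument~\cite{Ko}. Since $\operatorname{div}u=0$, commuting derivatives gives $\int\nabla_lu_{ij}\nabla_iu_{lj}=-\frac12\int\sum_{i\neq j}K^\Sigma_{ij}(u_i-u_j)^2$. Expanding $|\nabla_lu_{ij}+\nabla_iu_{jl}+\nabla_ju_{li}|^2\geq0$, we get
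$$
\int_{\Sigma_r}|\nabla u|^2\geq\int_{\Sigma_r}\sum_{i\neq j}K^\Sigma_{ij}(u_i-u_j)^2.
$$
Where $\sigma>0$ we also have $\langle u'',u\rangle\leq\sigma\sigma''$. Hence, if $\sigma(r)>0$, there is a point of $\Sigma_r$ at which
\begin{equation}\label{key}
\frac{\sigma''}\sigma+(\xi+2k)\frac{\sigma'}\sigma+\xi'+2k\xi\ \geq\ Q:=\frac1{\sigma^2}\sum_{i\neq j}K^\Sigma_{ij}\big[(u_i-u_j)^2-2u_iu_j\big].
\end{equation}

{\bf Step 2: a lower bound for $Q$.} At that point set $B=\sigma^{-2}\sum k_iu_i^2\geq0$ and $d=-\min u_i>0$. From $k_i\geq0$ and $\sum u_i=0$ we have
\begin{equation}\label{alg}
k-B=-\frac{\sum u_i^3}{\sigma^2}\leq d\leq k\,,\qquad d^2\leq\Big(1-\frac1m\Big)\sigma^2,\qquad2u_iu_j\leq\Big(1-\frac2m\Big)\sigma^2\quad(i\neq j).
\end{equation}
Since $\sum k_iu_i=\sigma^2$,
$$
\sum_{i\neq j}k_ik_j\big[(u_i-u_j)^2-2u_iu_j\big]=2mkB\sigma^2-4\sigma^4+2\sum k_i^2u_i^2\,.
$$
Bessel's inequality for the vector $(k_iu_i)$ and the orthogonal pair $(u_i)$, $(1,\dots,1)$ gives $\sum k_i^2u_i^2\geq B^2\sigma^2+\sigma^4/m$. Finally, $K_{ij}>0$ and $\sum_{i\neq j}K_{ij}=R-2a$. Therefore
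\begin{equation}\label{Q}
Q>2mkB+2B^2-\Big(4-\frac2m\Big)\sigma^2-\Big(1-\frac2m\Big)(R-2a)\,.
\end{equation}

{\bf Step 3: the maximum principle.} Suppose that $\sigma\not\equiv0$, and let $\gamma\in[1,2)$. The function $\sigma\om^{1-\gamma}$ tends to zero at $O$, where $\sigma=O(r)$. It also tends to zero at infinity, because $\sigma\leq\sqrt m/r$. At its positive maximum,
$$
\frac{\sigma'}\sigma=(\gamma-1)k\,,\qquad\frac{\sigma''}\sigma\leq(\gamma-1)k'+(\gamma-1)^2k^2.
$$
By~\eqref{lev1}--\eqref{lev3},
$$
k'=-k^2-\frac{\sigma^2+a}m\,,\qquad\xi'=-mk^2-\sigma^2-\mu\,,\qquad k\xi=mk^2-\mu+\frac{R-a}m\,.
$$
Substituting these relations and~\eqref{Q} into~\eqref{key}, we obtain
\begin{equation}\label{main}
\Big((\gamma+2)\rho-1-\frac{\gamma-1}m\Big)R+\frac{2(m+\gamma-2)}m\,a<\Lambda\,,
\end{equation}
where
$$
\Lambda=\gamma(m+\gamma-1)k^2-2mkB-2B^2+\Big(3-\frac{\gamma+1}m\Big)\sigma^2.
$$
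The first order condition gives one more piece of information. The Riccati equation implies $\sigma\sigma'=-(B+k)\sigma^2-\langle\mathcal R,u\rangle$. Since $\mathcal R\geq0$ has trace $a$, it follows that
\begin{equation}\label{ric}
(B+\gamma k)\sigma^2=-\langle\mathcal R,u\rangle\leq ad\,.
\end{equation}

{\bf Step 4: the case $\rho\geq1/2$.} By~\eqref{alg} and~\eqref{ric}, we have $\sigma^2\leq a/\gamma$ and $d(B+\gamma k)\leq(1-1/m)a$. Since $\gamma\leq2$,
$$
\Lambda\leq2(k-B)\big((m+1)k+B\big)+3\sigma^2\leq\frac{2(m+1)}\gamma\,d(B+\gamma k)+3\sigma^2\leq\frac2\gamma\Big(m-\frac1m+\frac32\Big)a\,.
$$
For $\gamma$ close to $2$, the coefficient of $R$ in~\eqref{main} is positive, and $R\geq(m+1)a$ by Lemma~\ref{rad}. Dividing~\eqref{main} by $a>0$, we find
$$
(m+1)\Big(\frac\gamma2-\frac{\gamma-1}m\Big)+\frac{2(m+\gamma-2)}m<\frac2\gamma\Big(m-\frac1m+\frac32\Big).
$$
Letting $\gamma\to2$ gives $m-\frac1m+2\leq m-\frac1m+\frac32$, a contradiction.

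{\bf Step 5: the case $m=3$, $\rho\geq1/3$.} Take $\gamma=1$. By~\eqref{main}, \eqref{ric} and $d\leq k$,
$$
0<\Lambda-\frac43a\leq3k^2-6kB-2B^2+\Big(1-\frac{4B}{3k}\Big)\sigma^2.
$$
The Cauchy--Schwarz inequality gives $\sigma^4=(\sum k_iu_i)^2\leq3kB\sigma^2$. The right hand side above is affine in $\sigma^2\in[0,3kB]$. Its values at the endpoints are $3k(k-2B)-2B^2$ and $3(k-2B)(k+B)$. If $u_1=-d$, then $\sum u_i^3=3u_1u_2u_3$ and~\eqref{alg} give $k-B=3du_2u_3/\sigma^2\leq d/2\leq k/2$. So both values are nonpositive, a contradiction.
\end{proof}

For small positive $\rho$ we use a version of B\"ohm's Lyapunov function for cohomogeneity one Einstein metrics~\cite{Bo}. We also need two known theorems. By Petrunin and Tuschmann~\cite{PT}, a closed simply connected $m$--manifold with finite $\pi_2$, sectional curvature at most $1$ and $\Ric\geq\delta>0$ has injectivity radius at least $i_0(m,\delta)>0$. By Tachibana~\cite{Ta}, a closed Einstein manifold with nonnegative curvature operator is locally symmetric.

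\begin{prop}\label{small}
Let $n\geq4$ and $0<\rho<\frac1{2m}$. If $n=4$, or if the curvature operator is nonnegative, then $u\equiv0$.
\end{prop}

\begin{proof}
Set $\psi=-f'>0$. Then $\psi'=a-\rho R$ and $H\psi=(1-m\rho)R-a$. Since $a\leq R/2$, we have $0<H\psi\leq R$. If $v$ were bounded, \eqref{inta} and~\eqref{bddv} would give $\psi\to-\infty$. So $\tau=\log v$ tends to infinity. With $\vartheta=\rho/(1-m\rho)<1/m$ we have $\rho R=\vartheta(H\psi+a)$, and hence
$$
\Big(\log\frac H\psi\Big)'\leq-\Big(\frac1m-\vartheta\Big)H-\frac aH\,.
$$
Thus $H/\psi\to0$ and $\int^\infty(a/\psi)\,dr<\infty$. In particular
\begin{equation}\label{as}
\frac{H^2}R\to0\,,\qquad\int^\infty\frac aR\,d\tau<\infty\,.
\end{equation}

Let $F=\om^2(R^\Sigma+\sigma^2)$. By~\eqref{lev3} and~\eqref{var},
\begin{equation}\label{F}
F'=-2\om^2\sigma^2\big((m-1)k+\psi\big)\leq0\,,\qquad F(0^+)=m(m-1)\,.
\end{equation}
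The Gauss equation reads
\begin{equation}\label{gauss}
\Ric^\Sigma=\rho R+\psi h-\mathcal R+Hh-h^2.
\end{equation}
By~\eqref{as} there is a sequence $r_j\to\infty$ along which $a/R\to0$. Along any such sequence $R^\Sigma/R\to1$ and $\Ric^\Sigma\geq(\rho-o(1))R$. The metrics $\hat g_j=R^\Sigma g_{r_j}/(m(m-1))$ on $\SS^m$, $m\geq3$, thus have bounded curvature and a uniform positive lower Ricci bound. By~\cite{PT}, their injectivity radii, and so their volumes, are bounded below. Since
$$
\operatorname{Vol}(\hat g_j)=\Big(\frac{\om^2R^\Sigma}{m(m-1)}\Big)^{m/2}\operatorname{Vol}(\SS^m)\,,
$$
the monotone function $F$ has a positive limit.

For large $r$ we have $R^\Sigma+\sigma^2\leq R+H^2\leq2R$. Integrating $(\log F)'$, we obtain
$$
\int^\infty\Big(\frac{\psi\sigma}R\Big)^2d\tau\leq\int^\infty\frac{\sigma^2\psi}R\,dr<\infty\,.
$$
So $r_j$ can be chosen in such a way that $\psi\sigma/R\to0$ as well. By~\eqref{gauss}, $|\Ric(\hat g_j)-(m-1)\hat g_j|\to0$ uniformly. By Cheeger--Gromov compactness, a subsequence converges modulo diffeomorphisms, in $C^{1,\alpha}$ and weakly in $W^{2,q}$, to an Einstein metric on $\SS^m$ with Einstein constant $m-1$.

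If $m=3$, this metric is round. If $M$ has nonnegative curvature operator, then so do the $\Sigma_r$, because $h\geq0$, and this condition passes to the weak limit. The limit is then a symmetric metric on a sphere, so it is again round. In both cases, convergence of the volumes gives $\om^2R^\Sigma\to m(m-1)$ along the subsequence. By~\eqref{F}, $F$ is constant and $\sigma\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoB}]
The restriction on $\rho$ is Lemma~\ref{gap}. If $n=3$, the level sets are two--spheres by Lemma~\ref{pole}, so their Hopf differentials vanish and $u\equiv0$. In the other cases $u\equiv0$ by Propositions~\ref{large} and~\ref{small}. Since $g_r/r^2$ tends to the round metric as $r\to0$, we get $g=dr^2+\om^2g_{\SS^m}$. By~\cite[Theorem 4.3]{CM}, the soliton is $\mathcal B^n_\rho$.
\end{proof}

\section{Four--dimensional solitons without rotational symmetry}\label{s6}

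We now prove Theorem~\ref{teoC}. Let $\rho<0$, and let $e^1,e^2,e^3$ be a left invariant orthonormal coframe of the unit sphere $\SS^3$. Consider
$$
g=dr^2+\alpha(r)^2(e^1)^2+\beta(r)^2\big((e^2)^2+(e^3)^2\big),\qquad f=f(r).
$$
Set $x=\alpha^2/\beta^2$, $k_1=\alpha'/\alpha$, $k_2=\beta'/\beta$ and $\psi=-f'$. The Ricci eigenvalues of the Berger sphere $\Sigma_r$ are $\ell_1/\beta^2$ and $\ell_2/\beta^2$ (double), where $\ell_1=2x$ and $\ell_2=4-2x$. The soliton equation is equivalent to the ODE system~\eqref{lev3}--\eqref{lev4}. In particular
\begin{equation}\label{diff}
(k_1-k_2)'+\xi(k_1-k_2)=4(x-1)/\beta^2.
\end{equation}

{\bf Step 1: smooth solutions near the origin.} Let $\om=(\alpha\beta^2)^{1/3}$ and $dt=dr/\om$. In the variables $(\log x,\om(k_1-k_2),\om k,\om\psi)$ the system is autonomous and analytic, with an equilibrium at $(0,0,1,0)$. The function $\om^2R^\Sigma=x^{1/3}(8-2x)$ is critical at $x=1$, so the linearization splits into two blocks of size two. The first has eigenvalues $2$ and $-4$, by~\eqref{diff}. The second is the rotationally symmetric one, and has eigenvalues $\pm2$.

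The Lyapunov--Poincar\'e theorem gives a two--parameter family of solutions for which $\alpha/r$, $\beta/r$ and $f$ are analytic in $r^2$ and in the parameters, with $\alpha'(0)=\beta'(0)=1$. They are smooth at the origin of $\RR^4$. Among them we choose a curve $g_\lambda$ with $g_0=\mathcal B^4_\rho$ and $x=1-\lambda r^2+O(r^4)$. If $\lambda>0$, then~\eqref{diff} shows that $k_1<k_2$ and $x<1$ as long as the solution exists.

{\bf Step 2: a trapping region.} Let $K_{0i}=-k_i'-k_i^2$ be the radial sectional curvatures, and put
$$
y_i=\beta^2\psi k_i\,,\qquad z_i=\beta^4\psi^2K_{0i}\,,\qquad\ep=(\alpha\psi)^{-2},\qquad ds=\psi\,dr\,.
$$
Then $\beta^2K_{0i}=x\ep z_i$ and $\beta^2k_ik_j=x\ep y_iy_j$. The error terms below are uniform for $0<x\leq1$ and bounded $y,z,\ep$. Equations~\eqref{lev2} and~\eqref{lev3} give
\begin{equation}\label{rel}
\psi k_i=\frac{\ell_i}{\beta^2}+K_{0i}-(H-k_i)k_i-\mu\,,\qquad R=\frac{8-2x}{\beta^2}+2a-H^2+|h|^2.
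\end{equation}
Together with $\psi'=a-\mu$, this yields
\begin{equation}\label{y}
y_i=\bar y_i(x)+O(\ep)\,,\qquad\bar y_i=\ell_i+|\rho|(8-2x)\,,\qquad\beta^2\psi'=|\rho|(8-2x)+O(\ep)\,.
\end{equation}
By~\eqref{id1}, $\mu'=c\psi a$ with $c=2|\rho|/(1+6|\rho|)\in(0,\frac13)$. Differentiating the first equation in~\eqref{rel}, we find
$$
K_{0i}'=-\psi K_{0i}+c\psi a+k_i(\psi'-\psi k_i)-(\ell_i/\beta^2)'+\big((H-k_i)k_i\big)'.
$$
Here $\beta^2(\psi'-\psi k_i)=-\ell_i+O(\ep)$. After multiplication by $\beta^4\psi$, we obtain
\begin{equation}\label{z}
\frac{dz_i}{ds}=-z_i+c(z_1+2z_2)+b_i(x)+O(\ep)\,,\qquad\text{while}\qquad\frac{dx}{ds}=O(\ep)\,,
\end{equation}
where
$$
b_1=8x\bar y_2-6x\bar y_1\geq x(32-28x)\,,\qquad b_2=4x\bar y_1+(4-6x)\bar y_2\geq20x^2-32x+16\geq3\,.
$$
For fixed $x$ and without the error term, the equilibrium of~\eqref{z} is $\bar z_i=b_i+c(b_1+2b_2)/(1-3c)\geq b_i+6c$. In the norm $\|z\|^2=z_1^2+2z_2^2$ the linear part is self--adjoint, with eigenvalues $-1$ and $-(1-3c)$. So
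\begin{equation}\label{contr}
\frac d{ds}\|z-\bar z(x)\|\leq-(1-3c)\|z-\bar z(x)\|+O(\ep)\,.
\end{equation}
Let $\Omega$ be the region defined by
$$
\psi>0\,,\qquad\ep<\ep_0\,,\qquad|y_i-\bar y_i(x)|<c\,,\qquad\|z-\bar z(x)\|<c\,,
$$
with $\ep_0$ small, depending only on $\rho$. Consider a solution with $x\leq1$ which enters $\Omega$. There $y_i>0$, since $\bar y_i\geq6|\rho|>c$, and $\psi'>0$. So $\alpha,\beta,\psi$ increase and $\ep$ decreases. By~\eqref{y} and~\eqref{contr}, the solution never leaves $\Omega$. Moreover $k_i$ and $\psi'$ remain bounded, so it exists for all $r$.

{\bf Step 3: the curvature in $\Omega$.} Take the orthonormal frame adapted to $g$, with index $0$ for $\partial_r$. The curvature operator splits into three blocks of size two, for the pairs $(01,23)$, $(02,31)$ and $(03,12)$. By the Gauss equation,
$$
\beta^2K_{23}=4-3x-x\ep y_2^2\,,\qquad\beta^2K_{12}=\beta^2K_{13}=x(1-\ep y_1y_2)\,.
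$$
By the Codazzi equation, the off--diagonal entries are $2N,-N,-N$, where $|N|=\sqrt x\,|k_2-k_1|/\beta$. In $\Omega$ we have $z_i>b_i$, and all the diagonal entries are positive.

Following Thorpe~\cite{Th}, we add a multiple of the Hodge star. This shifts the three off--diagonal entries by the same amount and does not change the sectional curvature. The operator can be made positive definite in this way if $3|N|<\sqrt{K_{01}K_{23}}+\sqrt{K_{02}K_{13}}$, that is, if
$$
3|y_2-y_1|<\sqrt{(z_1/x)(4-3x-x\ep y_2^2)}+\sqrt{z_2(1-\ep y_1y_2)}\,.
$$
The left hand side is $12(1-x)+O(\ep)$. Since $(32-28x)(4-3x)\geq121(1-x)^2$, the right hand side is at least $11(1-x)+\sqrt3-O(\ep)$. So for small $\ep_0$ the sectional curvature is positive in $\Omega$.

{\bf Step 4: conclusion.} On $\mathcal B^4_\rho$ we have $x=1$, $\om\psi\to\infty$ and $\om'\om\psi\to2(1-3\rho)$; see~\cite[proof of Proposition 4.6]{CM}. In our notation, $\ep\to0$ and $y_i\to\bar y_i(1)$. By~\eqref{rel}, it follows that $\beta^2K_{0i}\to0$. The computation leading to~\eqref{z} then gives, with no a priori bound on $z_1=z_2$,
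$$
\frac{dz_1}{ds}=-(1-3c+o(1))z_1+b_1(1)+o(1)\,.
$$
As $\psi$ is increasing, $s\to\infty$, and hence $z\to\bar z(1)$. So $g_0$ lies in $\Omega$ at some radius $r_0$.

For small $\lambda>0$, continuous dependence shows that $g_\lambda$ exists and has positive sectional curvature on $\{r\leq r_0\}$, and that it lies in $\Omega$ at $r_0$. By Steps 2 and 3, it is complete and positively curved. By~\eqref{id1}, the origin is the only maximum point of $R$, so every isometry fixes it. The distance spheres around it are not round, because $x<1$. This proves Theorem~\ref{teoC}.\qed

\section{Concluding remarks and open questions}\label{s7}

\begin{enumerate}
\item In~\cite[Theorem 4.3]{CM}, the positivity of $\Ric(\partial_r,\partial_r)$ should be required for all $r$, as it is in the proof given there, and not only at one radius. For instance, if $1/3<\rho<1/2$, the orbit $U_{in}$ gives a complete soliton on $\RR^3$ which is positively curved near the origin. We have used that theorem only for metrics which are positively curved everywhere.

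\item For $n\geq5$ and $\frac1{n-1}\leq\rho<\frac12$, we have not decided whether $\mathcal B^n_\rho$ is the only positively curved soliton. For $n\geq5$ and $\rho<0$ we expect examples as in Theorem~\ref{teoC}, at least in even dimensions.

\item In case (iv) of Theorem~\ref{teoB}, the curvature operator serves only to identify an Einstein metric on $\SS^{n-1}$ with nonnegative sectional curvature. Since some spheres carry nonround Einstein metrics of positive curvature, it would be interesting to know whether this hypothesis is necessary.
\end{enumerate}

\end{document}
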